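# Khabibullin's subharmonic Malliavin–Rubel theorem: a short elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\nu$ be a mass distribution on $\mathbb C$ that avoids a strip and a pair of angles around the imaginary axis, and let $M$ be a subharmonic function of finite type. When is there a subharmonic function of finite type whose Riesz masses dominate $\nu$ and which equals $M$, or stays below $M$, on a vertical strip? In 2022 B. N. Khabibullin answered this with five equivalent statements, extending a theorem of Malliavin and Rubel. We prove his theorem in full from textbook facts. One explicit integral and a one-sided estimate replace the theory of balayage of finite genus. A greedy choice of zeros replaces the general theorem on entire minorants.

## 1. Introduction

### 1.1. The problems

Throughout, subharmonic functions are defined on $\mathbb C$ and are not identically $-\infty$. Such a function $u$ has *finite type* if $u(z)\le C(1+|z|)$ for some constant $C$.

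A classical problem asks for an entire function $f\not\equiv0$ of exponential type that has prescribed zeros and satisfies $|f|\le|g|$ on $i\mathbb R$, where $g$ is a given entire function of exponential type. In the version studied in [1], a positive measure $\nu$ replaces the zeros, a subharmonic function $M$ of finite type replaces $\ln|g|$, and the axis is widened to a strip
$$\operatorname{str}_b:=\{|\operatorname{Re}z|<b\}\quad\text{or}\quad\overline{\operatorname{str}}_b:=\{|\operatorname{Re}z|\le b\}.$$
There are two problems. The first is to find a subharmonic function of finite type, with Riesz masses at least $\nu$, that equals $M$ on the strip. The second is to stay below $M$ on the strip when the masses added to $\nu$ must be the zeros of an entire function.

### 1.2. Notation and standard facts

We write $z=x+iy$. The discs with centre $z$ and radius $t$ are $D_z(t)$ and $\overline D_z(t)$, and the centre $0$ is omitted. Length and area are $\mathfrak m_1$ and $\mathfrak m_2$. The unit mass at $w$ is $\delta_w$, and $\lambda_b$ is length on the line $x=b$. The letter $C$ denotes constants that may change from line to line.

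A *mass distribution* is a positive Radon measure $\sigma$ on $\mathbb C$. It has *finite upper density* if $\sigma(\overline D(T))\le CT$ for $T\ge1$. Summing over dyadic annuli then gives
$$\int_{|w|>T}\frac{d\sigma(w)}{|w|^2}\le\frac CT,\qquad T\ge1.\tag{1.1}$$

For locally summable $u$ we put $\varDelta_u:=\frac1{2\pi}\triangle u$, in the sense of distributions. For subharmonic $u$ this is the Riesz mass distribution. The means of $u$ over the circle and the disc with centre $z$ and radius $r$ are $u^{\circ r}(z)$ and $u^{\bullet r}(z)$. The radius may depend on $z$, and $u^{\circ0}:=u$.

Besides the Poisson–Jensen formula for a disc and basic properties of $L^p$, we use the following facts [2]–[4].

**(A)** If $u$ is locally summable and $\varDelta_u\ge0$, then $u$ equals a subharmonic function almost everywhere. Subharmonic functions that agree almost everywhere on an open set agree everywhere on it.

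**(B)** Every mass distribution is $\varDelta_u$ for some subharmonic $u$. If it is a sum of unit point masses, then every such $u$ is $\ln|h|$ for an entire function $h$ (Weierstrass).

**(C)** For subharmonic $u$ we have $u\le u^{\bullet t}\le u^{\circ t}$, and both means increase with $t$. Jensen's formula reads
$$u^{\circ T}(z)-u^{\circ t}(z)=\int_t^T\varDelta_u\bigl(\overline D_z(\tau)\bigr)\frac{d\tau}\tau,\qquad0\le t<T.$$
For $t=0$ the right side equals $\int\ln^+\frac T{|z-w|}\,d\varDelta_u(w)$.

**(D)** Suppose that, near the line $x=b$, a function $f$ is continuous and is smooth up to the line from each side. Then the part of $\triangle f$ on the line is $\lambda_b$ times the jump of $\partial f/\partial x$ (Green's formula).

**(E)** Any family of closed discs with bounded positive radii has a countable disjoint subfamily whose fivefold dilations cover the whole family (Vitali).

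### 1.3. Earlier results

Malliavin and Rubel [5] treated two sequences $\mathrm Z,\mathrm W$ of positive numbers of finite upper density. They showed that the classical problem with zeros $\mathrm Z$ is solvable for every $g\not\equiv0$ vanishing on $\mathrm W$ exactly when
$$\sum_{z\in\mathrm Z,\ t<z\le T}\frac1z\le\sum_{w\in\mathrm W,\ t<w\le T}\frac1w+C\qquad\text{for all }0<t<T.$$
Khabibullin [6] allowed complex zeros, provided that both $\mathrm Z$ and the zeros of $g$ avoid angles around $i\mathbb R$. See also his paper with Salimova [7]. The main theorem of [1] puts no restriction on the location of the masses of the majorant.

The proof in [1] has three parts.

- Necessity of the numerical criterion is deduced from [8] and a Carleman-type formula in [9].
- Sufficiency occupies [1, §§3–6] and relies on balayage of genus $0$ and $1$ for charges and for differences of subharmonic functions, developed in [9], [10] and related papers. First $M$ is swept onto the union of a strip and the real axis. Then $\nu$ is enlarged and a second balayage is made, with Lindelöf conditions tracked throughout.
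- Entire functions are supplied by the minorant theorem of [11], which rests on earlier work of Baiguskarov and Khabibullin (see [12]).

### 1.4. The present proof and its sources

None of the results in §1.3 is used below. There are two main simplifications.

First, we exchange a suitable part of the masses of $M$ for $\nu$ by means of one explicit integral (§3). This creates a charge on the edge of the strip, and we need to bound its density only *from below*. The masses of $M$ near the edge contribute with the favourable sign, so they need not be swept away first. Finite type follows from an $L^1$ estimate, and no Lindelöf condition appears.

Second, for the entire minorant an error of order $|z|^{3/4}$ is harmless, because an explicit function absorbs it. This accuracy is reached by choosing zeros one at a time, using the binomial formula and Hölder's inequality (§4).

Several ideas are borrowed. The plan of equalizing logarithmic sums and compensating on a line goes back to [5] and is also that of [1], [6]. The kernel in §3 is a shifted logarithm of Fuchs's factor [13], and it represents the genus $1$ balayage of a point mass. The recursion in §3 is Lindley's [14]. Replacing unit portions of a Riesz measure by points is a standard method, which gives much sharper results with more work [15]. Our rule for choosing the points is the greedy form of Maurey's argument in $L^p$; see [16]. Lemma 1 is classical in substance and includes a smoothed Carleman formula. The Cartan-type covering argument in §5 is a shortened form of the one in [11].

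## 2. The main result

### 2.1. Statement of the main theorem

For a mass distribution $\sigma$, a subharmonic function $u$ and $1\le t<T$, put
$$\ell^\pm_\sigma(t,T):=\int_{t<|w|\le T}\Bigl(\operatorname{Re}\frac1w\Bigr)^{\pm}d\sigma(w),\qquad\ell_\sigma:=\max\{\ell^+_\sigma,\ell^-_\sigma\},$$
$$J(t,T;u):=\frac1{2\pi}\int_t^T\frac{u(iy)+u(-iy)}{y^2}\,dy.$$
Call a function $r\colon\mathbb C\to(0,1]$ *admissible* if $r(z)\ge(2+|z|)^{-\kappa}$ for some $\kappa\ge0$ and all $z$. With $c_d:=\pi^{d/2}/\Gamma(1+d/2)$, the Hausdorff content of variable radius $r$ is
$$\mathfrak m_d^r(S):=\inf\Bigl\{c_d\sum_kr_k^d:\ S\subset\bigcup_k\overline D_{z_k}(r_k),\ r_k\le r(z_k)\Bigr\}.$$
For measurable $E\subset[0,\infty)$ put
$$q_E(T):=l\ln\frac{eT}l,\qquad l:=\mathfrak m_1(E\cap[0,T]),$$
with $q_E(T):=0$ if $l=0$. Note that $l\le q_E(T)\le T$.

**Main theorem** (Khabibullin [1]). *Let $M$ be a subharmonic function of finite type, let $\mu:=\varDelta_M$, and let $\nu$ be a mass distribution with*
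$$s:=\inf_{w\in\operatorname{supp}\nu}|\operatorname{Re}w|>0,\qquad\liminf_{\operatorname{supp}\nu\ni w\to\infty}\frac{|\operatorname{Re}w|}{|w|}>0.\tag{2.1}$$
*Then the following statements are equivalent.*

**I.** *For every $b\in[0,s)$ there is a subharmonic function $U$ of finite type with $\varDelta_U\ge\nu$ and $U=M$ on $\overline{\operatorname{str}}_b$.*

**II.** *For integers $n$ and $N$,*
$$\limsup_{N\to\infty}\ \sup_{0\le n<N}\bigl(\ell_\nu(2^n,2^N)-J(2^n,2^N;M)\bigr)<+\infty.$$

**III.** *For all subharmonic $v,m$ with $\varDelta_v=\nu$ and $\varDelta_m=\mu|_{\operatorname{str}_s}$, and every $b\in[0,s)$, there is an entire $h\not\equiv0$ such that $v+m+\ln|h|$ has finite type and is at most $M$ on $\overline{\operatorname{str}}_b$.*

**IV.** *For every subharmonic $v$ with $\varDelta_v=\nu$, all $b\in[0,s)$ and $d\in(0,2]$, and every admissible $r$, there are an entire $h\not\equiv0$ and a set $E_b\subset\mathbb C$ such that $v+\ln|h|$ has finite type and*
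$$v+\ln|h|\le M^{\bullet r}\ \text{ on }\overline{\operatorname{str}}_b,\qquad v+\ln|h|\le M\ \text{ on }\overline{\operatorname{str}}_b\setminus E_b,\tag{2.2}$$
$$\mathfrak m_d^r(E_b\cap S)\le\sup_Sr\quad\text{for every nonempty }S\subset\mathbb C.\tag{2.3}$$

**V.** *There are a subharmonic $U$ of finite type with $\varDelta_U\ge\nu$, a measurable set $E\subset[0,\infty)$, a measurable $q_0\colon\mathbb R\to[0,\infty]$, and a continuous $q\colon\mathbb R\to[0,\infty)$ with $q(y)\le C(1+|y|)$, having the following properties. With $Q(y):=q(y)+q(-y)$, the function $Q(y)/y^P$ is nonincreasing for some $P\ge0$ and all large $y$, and*
$$U(iy)+U(-iy)\le\sum_\pm\bigl(M^{\circ q(\pm y)}(\pm iy)+q_0(\pm y)\bigr),\qquad y\in[0,\infty)\setminus E,\tag{2.4}$$
$$\int_1^\infty\bigl(q_0(y)+q_0(-y)+Q(y)+q_E(y)\bigr)\frac{dy}{y^2}<\infty.\tag{2.5}$$

**Remark 1.** In the arXiv text of [1], the sum $M(iy)+M(-iy)$ in II is misprinted as a product.

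**Remark 2.** We prove the two cycles
$$\mathrm{II}\Rightarrow\mathrm I\Rightarrow\mathrm V\Rightarrow\mathrm{II},\qquad\mathrm{II}\Rightarrow\mathrm{III}\Rightarrow\mathrm{IV}\Rightarrow\mathrm V\Rightarrow\mathrm{II}.$$

### 2.2. Proofs of the implications leading to II

**Lemma 1.** *Let $u$ be subharmonic of finite type and $\sigma:=\varDelta_u$. For all $T\ge1$ and all measurable $E\subset[0,\infty)$,*
$$\sigma(\overline D(T))\le CT,\qquad\int_{D(T)}|u|\,d\mathfrak m_2\le CT^3,\qquad\int_{E\cap[0,T]}|u(\pm iy)|\,dy\le CTq_E(T).\tag{2.6}$$
*Moreover, for both signs and all $1\le t<T$,*
$$|\ell^\pm_\sigma(t,T)-J(t,T;u)|\le C.\tag{2.7}$$

*Proof.* Since $|u|=2u^+-u$ and $u^{\circ T}(0)\ge u^{\circ1}(0)>-\infty$, the mean of $|u|$ over $|z|=T$ is at most $CT$. This gives the second estimate in (2.6). It also gives the first, because $\sigma(\overline D(T))\ln2\le u^{\circ2T}(0)-u^{\circ T}(0)$.

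The Poisson–Jensen formula in $D(2T)$ now yields
$$|u(z)|\le CT+\int_{D(2T)}\ln\frac{3T}{|z-w|}\,d\sigma(w),\qquad|z|\le T.$$
Let $l:=\mathfrak m_1(E\cap[0,T])$. For $z=\pm iy$, the integral of the logarithm over $y\in E\cap[0,T]$ is at most
$$\int_{-l/2}^{l/2}\ln\frac{3T}{|y|}\,dy=q_E(T)+l\ln6\le3q_E(T).$$
This proves the third estimate.

For (2.7), take a smooth $\chi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[t,T]$, vanishes outside $[t/2,2T]$, and satisfies $|\chi^{(k)}(\tau)|\le C\tau^{-k}$ for $k=1,2$. Put $\varphi(z):=\chi(|z|)(\operatorname{Re}\frac1z)^+$. By (D),
$$\triangle\varphi=\chi(|y|)y^{-2}\lambda_0+g\,\mathfrak m_2,$$
where $|g(z)|\le C|z|^{-3}$ and $g$ vanishes outside the annuli $t/2\le|z|\le t$ and $T\le|z|\le2T$. Therefore
$$2\pi\int\varphi\,d\sigma=\int_{\mathbb R}\frac{\chi(|y|)u(iy)}{y^2}\,dy+\int ug\,d\mathfrak m_2.$$
This is immediate for smooth $u$, and follows in general by taking mollifications decreasing to $u$. By (2.6) with $E=[0,\infty)$, the two annuli contribute $O(1)$ to each of the three integrals. What remains is (2.7) for $\ell^+$. For $\ell^-$, apply this to $u(-z)$. ∎

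*Proof of* I ⇒ V. Take $b=0$, $q=q_0=0$ and $E=\varnothing$. ∎

*Proof of* IV ⇒ V. Choose $v$ by (B) and apply IV with $b=0$, $d=1$, $r\equiv1$. By (2.3), the set $E_0$ is covered by discs whose radii have a finite sum. Let $E$ consist of those $y\ge0$ for which $iy$ or $-iy$ lies in one of these discs. Then $\mathfrak m_1(E)<\infty$, so $q_E(T)=O(\ln T)$ as $T\to\infty$. Take $U:=v+\ln|h|$ and $q=q_0=0$. ∎

*Proof of* V ⇒ II. For $u=U$ and $u=M$, Fubini's theorem, (2.6) and (2.5) give
$$\int_{E\cap[1,\infty)}\frac{|u(\pm iy)|}{y^2}\,dy=2\int_1^\infty\!\!\int_{E\cap[1,T]}|u(\pm iy)|\,dy\,\frac{dT}{T^3}\le C\int_1^\infty\frac{q_E(T)}{T^2}\,dT<\infty.$$

Next consider the nonnegative, locally summable function
$$G(y):=\sum_\pm\bigl(M^{\circ q(\pm y)}(\pm iy)-M(\pm iy)\bigr).$$
For large $T$ and $T\le y\le2T$ we have $q(\pm y)\le2^PQ(T)\le CT$. Also $\int_{\mathbb R}\ln^+\frac\tau{|iy-w|}\,dy\le2\tau$ for all $w$ and $\tau\ge0$. Hence (C) gives
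$$\int_T^{2T}G(y)\,dy\le2^{P+2}Q(T)\,\mu(\overline D(CT))\le CTQ(T).$$
Multiplying by $T^{-3}$ and integrating in $T$, we obtain $\int_1^\infty G(y)y^{-2}dy<\infty$.

By (2.4), for almost every $y\ge1$,
$$\sum_\pm(U-M)(\pm iy)\le G(y)+\sum_\pm q_0(\pm y)+\mathbf 1_E(y)\sum_\pm(|U|+|M|)(\pm iy).$$
The right side is nonnegative and summable against $y^{-2}dy$ on $[1,\infty)$. With (2.7) this gives, for all $1\le t<T$,
$$\ell_\nu(t,T)\le\ell_{\varDelta_U}(t,T)\le J(t,T;U)+C\le J(t,T;M)+C.\qquad∎$$

## 3. Proof of the implication II ⇒ I

We prove slightly more than I, since §5 needs $U$ to keep all the masses of $M$ in $\operatorname{str}_s$. Statement I follows by applying the proposition with a larger $b<s$.

**Proposition 1.** *Assume (2.1) and* II. *For every $b\in(0,s)$ there is a subharmonic function $U$ of finite type such that*
$$U=M\ \text{ on }\operatorname{str}_b,\qquad\varDelta_U\ge\nu+\mu|_{\operatorname{str}_s}.$$

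*Proof.* If $\nu=0$, take $U=M$. Otherwise $s<\infty$, and (2.1) provides $a>0$ with
$$|\operatorname{Re}w|-b\ge a(1+|w|),\qquad w\in\operatorname{supp}\nu.\tag{3.1}$$
Every term in II is finite, so II and (2.7) give
$$\ell_\nu(2^n,2^N)\le\ell_\mu^+(2^n,2^N)+C\qquad\text{for all }0\le n<N.\tag{3.2}$$
For $N=n+1$ the right side is bounded, and the left side is at least $a2^{-n-2}\nu(\{2^n<|w|\le2^{n+1}\})$. Thus $\nu$, like $\mu$, has finite upper density.

**Step 1. The masses to be exchanged.** For $n\ge0$ put
$$A_n:=\{2^n<|w|\le2^{n+1},\ \operatorname{Re}w\ge s\},\qquad\alpha_n:=\int_{A_n}\operatorname{Re}\frac1w\,d\nu,\qquad\beta_n:=\int_{A_n}\operatorname{Re}\frac1w\,d\mu.$$
In $\operatorname{str}_s$ we have $|\operatorname{Re}\frac1w|\le s|w|^{-2}$. By (1.1), the masses of $\mu$ in this strip contribute $O(1)$ to (3.2). Hence the numbers
$$\gamma_N:=\max_{0\le n\le N}\sum_{n\le k<N}(\alpha_k-\beta_k)\ge0$$
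are bounded. They satisfy $\gamma_0=0$ and $\gamma_{n+1}=(\gamma_n+\alpha_n-\beta_n)^+$. Therefore
$$\gamma_n+\alpha_n-\gamma_{n+1}=\min\{\gamma_n+\alpha_n,\beta_n\}=\theta_n\beta_n\quad\text{for some }\theta_n\in[0,1].$$
Define
$$\nu_1:=\nu|_{\{\operatorname{Re}w\ge s\}},\qquad\mu_1:=\sum_n\theta_n\,\mu|_{A_n},\qquad\eta:=\nu_1-\mu_1.$$
The integral of $\operatorname{Re}\frac1w$ against $\eta$ over $1<|w|\le2^N$ telescopes to $\gamma_N$. Since $|\eta|$ has finite upper density and vanishes near $0$, it follows that
$$L(T):=\int_{|w|\le T}\operatorname{Re}\frac1w\,d\eta(w)\quad\text{is bounded for }T\ge1.\tag{3.3}$$

**Step 2. The integral.** Let $z^*:=2b-\bar z$ be the reflection of $z$ in the line $x=b$. For $\operatorname{Re}w\ge s$ put
$$K_w(z):=\begin{cases}\ln\left|\dfrac{z-w}{z^*-w}\right|+2(x-b)\operatorname{Re}\dfrac1w,&x>b,\\[2mm]0,&x\le b,\end{cases}\qquad W(z):=\int K_w(z)\,d\eta(w).$$

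Let $T\ge1$, $|z|\le T$ and $x>b$. Then $|z^*|\le T$ as well. Since $z-z^*=2(x-b)$, we have
$$K_w(z)=F(z/w)-F(z^*/w),\qquad F(\xi):=\ln|1-\xi|+\operatorname{Re}\xi.$$
Here $|F(\xi)|\le|\xi|^2$ for $|\xi|\le\frac12$, so $|K_w(z)|\le2T^2|w|^{-2}$ when $|w|>2T$. When $|w|\le2T$ we have $|z-w|\le|z^*-w|\le3T$, and the linear terms integrate to $2(x-b)L(2T)$. By (1.1) and (3.3),
$$|W(z)|\le CT+\int_{|w|\le2T}\ln\frac{3T}{|z-w|}\,d|\eta|(w).$$
The area integral of the logarithm over $D(T)$ is at most $CT^2$. Consequently
$$\int_{D(T)}|W|\,d\mathfrak m_2\le CT^3,\qquad T\ge1.\tag{3.4}$$

The same bounds show that the integral defining $W$ converges absolutely in $L^1(D(T))$, so we may take the Laplacian under the integral sign. By (D), with $\zeta$ denoting a point of the line $x=b$,
$$\varDelta_{K_w}=\delta_w+\frac1\pi\operatorname{Re}\Bigl(\frac1w-\frac1{w-\zeta}\Bigr)\lambda_b.$$
The expression in parentheses has modulus at most $2|\zeta||w|^{-2}$ when $|w|>2|\zeta|$, and always $|w-\zeta|\ge s-b$. So Fubini's theorem gives
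$$\varDelta_W=\eta+\psi\lambda_b,\qquad\psi(\zeta):=\frac1\pi\int\operatorname{Re}\Bigl(\frac1w-\frac1{w-\zeta}\Bigr)d\eta(w).\tag{3.5}$$

**Step 3. The density $\psi$ is bounded below.** Put $T:=1+|\zeta|$. By the bound just stated and (1.1), the region $|w|>2T$ contributes $O(1)$ to $\psi(\zeta)$. Hence
$$\pi\psi(\zeta)=L(2T)+\int_{|w|\le2T}\operatorname{Re}\frac1{w-\zeta}\,d\mu_1(w)-\int_{|w|\le2T}\operatorname{Re}\frac1{w-\zeta}\,d\nu_1(w)+O(1).$$
The first integral is nonnegative, because $\operatorname{Re}(w-\zeta)>0$. In the second, (3.1) gives $|w-\zeta|\ge a(1+|w|)$, and so
$$T\le1+|w|+|w-\zeta|\le(1+1/a)|w-\zeta|.$$
The second integral is therefore at most $C\nu(\overline D(2T))/T\le C$. By (3.3), $\psi\ge-B$ for some constant $B\ge0$.

**Step 4. The function $U$.** Put $W_1:=W+2\pi B(x-b)^+$. This function vanishes for $x\le b$ and satisfies (3.4). By (3.5) and (D),
$$\varDelta_{W_1}=\eta+(\psi+B)\lambda_b\ge(\nu-\mu)|_{\{\operatorname{Re}w\ge s\}}.$$
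The hypotheses are invariant under $z\mapsto-z$. So there is also a function $W_2$ that vanishes for $x\ge-b$, satisfies (3.4), and has $\varDelta_{W_2}\ge(\nu-\mu)|_{\{\operatorname{Re}w\le-s\}}$. Adding, we get
$$\varDelta_{M+W_1+W_2}\ge\nu+\mu|_{\operatorname{str}_s}\ge0.$$
By (A), $M+W_1+W_2$ equals a subharmonic function $U$ almost everywhere, and $U=M$ everywhere on $\operatorname{str}_b$. Finally, for $|z|\ge1$, (2.6) and (3.4) give
$$U(z)\le U^{\bullet|z|}(z)\le\frac1{\pi|z|^2}\int_{D(2|z|)}|U|\,d\mathfrak m_2\le C|z|.\qquad∎$$

## 4. Construction of an entire minorant

For an even integer $p\ge2$, let $\|\cdot\|$ be the norm of the real space $L^p(\omega)$, where
$$d\omega(z):=(1+|z|)^{-2-2p/3}\,d\mathfrak m_2(z).$$

**Lemma 2.** *Let $u$ be subharmonic, and let $\sigma:=\varDelta_u$ have finite upper density and infinite total mass. For every even $p\ge2$ there is an entire $h\not\equiv0$ with $\bigl\|\ln|h|-u\bigr\|<\infty$.*

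*Proof.* Put $k_w(z):=\ln|z-w|-\ln^+|w|$. The norms $\|k_w\|$ are bounded for $|w|\le1$. For $|w|>1$, the substitution $z=w\xi$ gives
$$\|k_w\|^p\le|w|^{-2p/3}\int\bigl|\ln|1-\xi|\bigr|^p\,|\xi|^{-2-2p/3}\,d\mathfrak m_2(\xi),$$
and this integral converges at $0$, $1$ and $\infty$. Thus $\|k_w\|\le C(1+|w|)^{-2/3}$ for all $w$.

Cut $\sigma$ into probability measures $\sigma_1,\sigma_2,\dots$ in order of increasing $|w|$, sharing the mass of a circle proportionally when necessary. For $w\in\operatorname{supp}\sigma_j$ we have $j-1\le\sigma(\overline D(|w|))$, so $j\le C(1+|w|)$. For such $w$, the function $g_{j,w}:=k_w-\int k_\xi\,d\sigma_j(\xi)$ satisfies
$$\|g_{j,w}\|\le Cj^{-2/3},\qquad\varDelta_{g_{j,w}}=\delta_w-\sigma_j.$$
Moreover, $\int g_{j,w}\,d\sigma_j(w)=0$.

Start with $f_0:=0$, and suppose that $f_{j-1}\in L^p(\omega)$ has been chosen. As a function of $w$, the integral $\int f_{j-1}^{p-1}g_{j,w}\,d\omega$ has $\sigma_j$-mean zero. It is therefore nonpositive at some point $w_j\in\operatorname{supp}\sigma_j$. Put $f_j:=f_{j-1}+g_{j,w_j}$.

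In the binomial expansion of $\int f_j^p\,d\omega$, the term linear in $g_{j,w_j}$ is nonpositive. Applying Hölder's inequality to the later terms, we obtain
$$\|f_j\|^p\le\|f_{j-1}\|^p+\sum_{n=2}^p\binom pn\|f_{j-1}\|^{p-n}\|g_{j,w_j}\|^n\le\|f_{j-1}\|^p+Cj^{-4/3}\bigl(1+\|f_{j-1}\|^p\bigr).$$
Hence $1+\|f_j\|^p\le\prod_{n\ge1}(1+Cn^{-4/3})<\infty$ for all $j$.

A subsequence of $(f_j)$ converges weakly in $L^p(\omega)$, and so as distributions, to some $f\in L^p(\omega)$. Since $w_j\to\infty$, we get $\varDelta_{u+f}=\sum_j\delta_{w_j}$. By (A) and (B), $u+f=\ln|h|$ almost everywhere for an entire $h\not\equiv0$. ∎

**Proposition 2.** *Let $u$ be subharmonic with $\varDelta_u$ of finite upper density, let $\rho$ be admissible, and let $c\in\mathbb R$. Then there is an entire $h\not\equiv0$ with*
$$\ln|h(z)|\le u^{\bullet\rho}(z)+|x|-c\qquad\text{for all }z\in\mathbb C.$$

*Proof.* The function
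$$\Phi(z):=|x|-\operatorname{Re}\,(1+|x|+iy)^{4/5}$$
is continuous, and harmonic off $i\mathbb R$. By (D),
$$\varDelta_\Phi=\frac1\pi\Bigl(1-\frac45\operatorname{Re}\,(1+iy)^{-1/5}\Bigr)\lambda_0.$$
This density lies between $\frac1{5\pi}$ and $\frac1\pi$, so Lemma 2 applies to $u+\Phi$. Since $|\arg(1+|x|+iy)|<\pi/2$, we also have
$$\Phi(z)\le|x|-\cos(2\pi/5)\,|z|^{4/5}.\tag{4.1}$$

Let $\rho(z)\ge(2+|z|)^{-\kappa}$ and take an even $p\ge24(\kappa+1)$. Lemma 2 gives an entire $h\not\equiv0$ with $f:=\ln|h|-u-\Phi\in L^p(\omega)$. By Hölder's inequality on the disc $D_z(\rho(z))$,
$$|f^{\bullet\rho}(z)|\le\rho(z)^{-2/p}(2+|z|)^{2/3+2/p}\|f\|\le C(2+|z|)^{3/4}.$$
Since $\frac34<\frac45$ and $\rho\le1$, this and (4.1) yield
$$\ln|h|\le(\ln|h|)^{\bullet\rho}=u^{\bullet\rho}+\Phi^{\bullet\rho}+f^{\bullet\rho}\le u^{\bullet\rho}+|x|+C.$$
It remains to multiply $h$ by $e^{-C-c}$. ∎

## 5. Proofs of the implications II ⇒ III ⇒ IV

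*Proof of* II ⇒ III. Given $v,m,b$, choose $b'\in(b,s)$ and take $U$ from Proposition 1 for $b'$. The measure $\varDelta_U-\nu-\mu|_{\operatorname{str}_s}$ is nonnegative, has finite upper density by Lemma 1, and vanishes on $\operatorname{str}_{b'}$. By (A), we have $U=v+m+u$ everywhere, where $u$ is subharmonic with this Riesz measure. In particular, $u$ is harmonic on $\operatorname{str}_{b'}$.

Apply Proposition 2 to $u$ with the constant radius $\rho:=\min\{1,(b'-b)/2\}$ and $c:=b$. On $\overline{\operatorname{str}}_b$ we have $u^{\bullet\rho}=u$, so
$$v+m+\ln|h|\le v+m+u=U=M.$$
On the whole plane, (C) gives $v+m+\ln|h|\le U^{\bullet\rho}+|x|$. So the sum has finite type. ∎

*Proof of* III ⇒ IV. Given $v,b,d,r$, choose $b'\in(b,s)$ and, by (B), a function $m$ as in III. Let $h_0$ be the entire function that III provides for $b'$, and put $u:=m+\ln|h_0|$. Then $v+u$ has finite type and $v+u\le M$ on $\overline{\operatorname{str}}_{b'}$. By Lemma 1, $\varDelta_u\le\varDelta_{v+u}$ has finite upper density.

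By (1.1) we can fix $0<\varepsilon\le\min\{\frac15,b'-b\}$ so small that
$$c_d(5\varepsilon)^d\int\frac{d\mu(w)}{(1+|w|)^2}\le1.\tag{5.1}$$
The function
$$\rho(z):=\varepsilon\,r(z)^{1+1/d}(2+|z|)^{-2/d}$$
is admissible, and $\rho\le\min\{r/5,b'-b\}$. Proposition 2 with $c:=b+1/d$ gives an entire $h\not\equiv0$ such that
$$v+\ln|h|\le(v+u)^{\bullet\rho}+|x|-b-1/d\quad\text{on }\mathbb C.$$
Thus $v+\ln|h|$ has finite type, and
$$v+\ln|h|\le M^{\bullet\rho}-1/d\quad\text{on }\overline{\operatorname{str}}_b.\tag{5.2}$$
Since $\rho\le r$, this proves the first inequality in (2.2).

Let $E_b$ be the set of points $z$ for which some $t_z\in(0,\rho(z)]$ satisfies
$$\mu(\overline D_z(t_z))>(t_z/\rho(z))^d.$$
For $z\notin E_b$, (C) gives
$$M^{\bullet\rho}(z)-M(z)\le\int_0^{\rho(z)}\Bigl(\frac t{\rho(z)}\Bigr)^d\frac{dt}t=\frac1d.$$
With (5.2), this proves the second inequality in (2.2).

For $z\in E_b$, the definition of $\rho$ and the bounds $r\le1$, $t_z\le1$ give
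$$t_z^d<\rho(z)^d\mu(\overline D_z(t_z))\le\varepsilon^dr(z)\int_{\overline D_z(t_z)}\frac{d\mu(w)}{(1+|w|)^2}.$$
Let $S\ne\varnothing$. By (E) there are points $z_k\in E_b\cap S$ such that the discs $\overline D_{z_k}(t_{z_k})$ are disjoint and their fivefold dilations cover $E_b\cap S$. This cover is allowed in the definition of $\mathfrak m_d^r$, since $5t_{z_k}\le r(z_k)$. Summing the last inequality and using (5.1), we obtain
$$\mathfrak m_d^r(E_b\cap S)\le c_d\sum_k(5t_{z_k})^d\le\sup_Sr.$$
This is (2.3), and the main theorem is proved. ∎

## 6. Concluding comments

The angular condition in (2.1) was used twice, both times in §3: to show that $\nu$ has finite upper density, and to bound the integral against $\nu_1$ in Step 3. As in [1], the implications I ⇒ V and III ⇒ IV ⇒ V ⇒ II do not need it.

Proposition 2 is weaker than the minorant theorem of [11], since it assumes finite upper density and allows the term $|x|$. Neither restriction costs anything for functions of finite type on a strip, which is why the short construction of §4 is enough.
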